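\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}

\title{The recurrence phase diagram of the weight-dependent random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

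\begin{center}
\parbox{14cm}{\textbf{Abstract.} Consider the weight-dependent random connection model on $\R^d$ with kernel $\min(s,t)^\gamma\max(s,t)^\alpha$ and a profile function of order $r^{-\delta}$. For $d=2$ we determine, for all $\alpha,\gamma,\delta$ and throughout the supercritical phase, whether the infinite cluster is recurrent or transient. This settles the phase boundary left open by B\"aumler, L\"uchtrath, and M\"onch. For the preferential attachment kernel the open cases fill a whole region of the $(\gamma,\delta)$-plane, and we show that the cluster is recurrent exactly when $\delta>2$ and $\gamma\le\frac12$. We also prove that the supercritical cluster is always transient for $d\ge3$, and we complete the phase diagram for $d=1$ up to a single point.}
\end{center}

\tableofcontents

\section{Introduction and main results}

Take a Poisson process of unit intensity on $\R^d\times(0,1)$, and call $x$ the location and $s$ the mark of a point $(x,s)$. Given this process, join each pair of points independently with probability
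\[
\varphi\big((x,s),(y,t)\big)=\rho\big(\beta^{-1}g(s,t)\,|x-y|^d\big).
\]
Here $\beta>0$, the norm is Euclidean, the profile $\rho:[0,\infty)\to[0,1]$ is non-increasing, and the kernel $g$ is symmetric and non-decreasing. We assume that
\[
\rho(r)\asymp 1\wedge r^{-\delta},\qquad g(s,t)\asymp g_0(s,t):=(s\wedge t)^\gamma(s\vee t)^\alpha,
\]
with $\delta>1$, $\gamma\in[0,1)$ and $\alpha\in[0,2-\gamma)$. The symbol $\asymp$ means that the ratio of the two sides is bounded away from $0$ and $\infty$. The resulting graph $\cG^\beta$ is the {\sl weight-dependent random connection model} \cite{GHMM}. The choice $\alpha=0$ gives the {\sl min} and {\sl sum kernels}, $\alpha=\gamma$ gives the {\sl product kernel}, and $\alpha=1-\gamma$ gives the {\sl preferential attachment kernel}. The mean degree is finite, and there is at most one infinite component \cite[Theorem 12.1 and Example 12.6]{CL}. Let $\beta_c$ be the threshold for its existence. We ask whether the simple random walk on this component is recurrent.

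The answer is tied to the number of long edges. Take two boxes of volume $N$ at distance about $N^{1/d}$, and let $0\le b\le a\le1$. If we ignore that $\rho\le 1$, the expected number of edges between marks of order $N^{-a}$ in one box and marks of order $N^{-b}$ in the other is about $N^{\kappa(a,b)}$, where
\[
\kappa(a,b)=2-a-b-\delta(1-\gamma a-\alpha b).
\]
At the corners $(0,0)$, $(1,0)$, $(1,1)$ this affine function takes the values
\[
\kappa_0=2-\delta,\qquad \kappa_1=1-\delta(1-\gamma),\qquad \kappa_2=\delta(\alpha+\gamma-1).
\]
Put $\kappa_*=\max(\kappa_0,\kappa_1,\kappa_2)$. One speaks of {\sl weak decay} if $\kappa_*>0$ and of {\sl strong decay} if $\kappa_*<0$. Following Berger's work on long-range percolation \cite{Berger}, the question was first studied by Gracar, Heydenreich, M\"onch, and M\"orters \cite{GHMM}. Their results and the later ones can be summarized as follows.

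\begin{theorem}[Earlier results]\label{theo:known}\leavevmode
\begin{itemize}
\item[(a)] (Gracar et al.\ \cite{GHMM}, M\"onch \cite{Moench}.) If $\kappa_*>0$, an infinite component is almost surely transient.
\item[(b)] (B\"aumler \cite{Baeumler}.) If $d=2$ and the connection probability, averaged over the marks, is $O(|x-y|^{-4})$, then almost surely all components are recurrent.
\item[(c)] (B\"aumler, L\"uchtrath, M\"onch \cite{BLM}.) If $d\in\{1,2\}$ and $\kappa_*<0$, then almost surely all components are recurrent.
\end{itemize}
\end{theorem}

The boundary $\kappa_*=0$ is stated as open in \cite{BLM}; only the part covered by (b) was known. This gap is substantial. The preferential attachment kernel always has $\kappa_2=0$, so (c) never applies to it, and the whole region $\delta>2$, $\frac12\le\gamma\le1-\frac1\delta$ that is marked as unknown in \cite[Figure 1(a)]{Baeumler} has remained so. Our main theorem decides every case in the plane.

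\begin{theorem}\label{theo:main}
Let $d=2$ and consider the conditions
\begin{itemize}
\item[(R1)] $\delta\ge2$, \ $\gamma<1-\frac1\delta$, \ and $\alpha+\gamma<1$;
\item[(R2)] $\delta>2$, \ $\gamma\le\frac12$, \ and $\alpha+\gamma=1$.
\end{itemize}
If one of them holds, then for every $\beta$ almost surely all components of $\cG^\beta$ are recurrent. If neither holds, then for every $\beta>\beta_c$ the infinite component is almost surely transient.
\end{theorem}

\begin{corollary}
Let $d=2$ and $\beta>\beta_c$. Almost surely, the infinite component is recurrent
\begin{itemize}
\item[(a)] for the preferential attachment kernel if and only if $\delta>2$ and $\gamma\le\frac12$;
\item[(b)] for the min and sum kernels if and only if $\delta\ge2$ and $\gamma<1-\frac1\delta$;
\item[(c)] for the product kernel if and only if $\delta\ge2$, $\gamma\le\frac12$, and $(\delta,\gamma)\ne(2,\frac12)$.
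\end{itemize}
\end{corollary}

The new cases of Theorem \ref{theo:main} are all the transient ones with $\kappa_*=0$, and the recurrent ones with $\alpha=\gamma=\frac12$. In particular, weak decay is not necessary for transience in the plane. For the preferential attachment kernel the transition takes place at $\gamma=\frac12$, and not at $\gamma=1-\frac1\delta$, where weak decay begins.

Here is an informal reason for the value $\frac12$. Let $\alpha+\gamma=1$ and $\gamma>\frac12$. With probability about $u$, a square of side $2^k$ contains a vertex of mark $u4^{-k}$, and this vertex has about $u^{-\gamma/(1-\gamma)}$ edges of length about $2^k$. Taking $u=k^{-1/2}$ gives on average $k^\eps$ such edges per square, for some $\eps>0$. If these rare bundles of edges can be used efficiently, the conductivity at scale $2^k$ is at least of order $k^{1+\eps}$, and the resistances of the dyadic annuli are summable.

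The same tools apply in the other dimensions.

\begin{theorem}\label{theo:other}\leavevmode
\begin{itemize}
\item[(a)] If $d\ge3$ and $\beta>\beta_c$, the infinite component is almost surely transient.
\item[(b)] If $d=1$, $\kappa_*\le0$, and $(\alpha,\gamma,\delta)\neq(\frac12,\frac12,2)$, then almost surely all components are recurrent.
\end{itemize}
\end{theorem}

Outside the weak decay regime, part (a) is mentioned as expected but unproved after \cite[Theorem 2.7]{Moench}. Two questions are not answered here. One is the exceptional point in (b). The other is the case $\beta=\beta_c$ of the transience statements, which matters only if there is an infinite component at criticality.

In Section \ref{sec:bundles} we show that $\Z^2$ becomes transient when rare bundles of long edges are added. In Section \ref{sec:super} we find first a lattice and then such bundles inside $\cG^\beta$. Section \ref{sec:rec} contains the recurrence proofs and can be read on its own. We use the standard theory of electric networks \cite[Chapter 2]{LP}. Constants $c,C\in(0,\infty)$ may depend on the model and change from line to line.

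\section{Random walks with bundles of long edges}\label{sec:bundles}

\begin{notation}
A {\sl square of level $k$} is a set $2^kz+\{0,\dots,2^k-1\}^2$ with $z\in\Z^2$. A {\sl domino of level $k$} is a pair $b=(Q,Q')$ of such squares, where $Q'$ is the right or the upper neighbor of $Q$. We write $\mu_A$ for the uniform distribution on a finite set $A$, $f_A$ for the mean of $f$ over $A$, and $\nabla_bf=f_Q-f_{Q'}$.
\end{notation}

\begin{definition}
Let $p_k\in[0,1]$, and let $D_k\ge1$ be integers of at most polynomial growth. The {\sl bundle network} $\Gamma$ is the following multigraph. Start with the nearest-neighbor lattice $\Z^2$. Independently for each domino $(Q,Q')$ of each level $k\ge1$, add with probability $p_k$ a bundle of edges $\{X_i,Y_i\}$, $1\le i\le D_k$. Here $(X_i)$ and $(Y_i)$ are independent uniform samples from $Q$ and $Q'$. We allow sampling with or without replacement.
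\end{definition}

The mean degree in $\Gamma$ is $4+4\sum_kp_kD_k4^{-k}$, so $\Gamma$ is locally finite.

\begin{theorem}\label{theo:bundle}
If $kp_k\to\infty$ and $p_kD_k\ge k^\eps$ for some $\eps>0$ and all large $k$, then $\Gamma$ is almost surely transient.
\end{theorem}

Replacing random conductances by their means can only increase the expected effective conductance \cite[Lemma 3.2]{Baeumler}. We need a bound in the opposite direction. We add the levels one at a time, and give the new bundles currents that are correct on average. The error is centered, and we remove it by a flow in the older levels.

Fix $n$ and work inside $\Lambda=\{0,\dots,2^n-1\}^2$. For $f:\Lambda\to\R$ and $U\subset\Lambda$, let $\cE_k^U(f)$ be the sum of $(\nabla_bf)^2$ over the dominoes of level $k$ contained in $U$, and put $\cE_k=\cE^\Lambda_k$. Given weights $w_0=1$ and $w_1,w_2,\ldots\ge0$, set
\[
\cF_k=\sum_{j=0}^kw_j\cE_j,\qquad \sigma_k=\sum_{j=0}^kw_j,\qquad H_k=\sum_{j=0}^k\frac1{\sigma_j}.
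\]
A {\sl charge} is a function $\nu:\Lambda\to\R$ with sum zero. On charges we have the dual quadratic form
\[
\cF_k^*(\nu)=\max_f\big(2\langle\nu,f\rangle-\cF_k(f)\big)=\max_{f\text{ non-constant}}\frac{\langle\nu,f\rangle^2}{\cF_k(f)}.
\]

\begin{lemma}\label{lem:dual}
There is an absolute constant $C_0$ such that for all $k\ge0$, all dominoes $(Q,Q')$ of level $k+1$ in $\Lambda$, all squares $S\subset\Lambda$ of level $k+1$, and all $x\in S$,
\[
\cF_k^*(\mu_Q-\mu_{Q'})\le \frac1{\sigma_k},\qquad \cF_k^*(\one_x-\mu_S)\le C_0H_k .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:mono}
\cE^U_{j+1}\le\cE^U_j .
\end{equation}
A domino $b$ of level $j+1$ consists of two lines of four squares of level $j$. If $a_1,\dots,a_4$ are the means of $f$ along a line, then
$\nabla_bf=\frac14\sum_{\text{lines}}[(a_1-a_2)+2(a_2-a_3)+(a_3-a_4)]$. By the Cauchy--Schwarz inequality,
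\[
(\nabla_bf)^2\le\sum_{\text{lines}}\Big[\tfrac12(a_1-a_2)^2+(a_2-a_3)^2+\tfrac12(a_3-a_4)^2\Big].
\]
When we sum over $b$, each domino of level $j$ receives total weight at most $1$. This proves \eqref{eq:mono}. It follows that $\cF_k\ge\sigma_k\cE_{k+1}$, which gives the first bound.

For the second, let $Q_j$ be the square of level $j$ containing $x$, and let $A_j=Q_{j+1}\setminus Q_j$. The set $U_j=A_j\cup A_{j+1}$ is a connected union of $15$ squares of level $j$. Hence $(f_{A_j}-f_{A_{j+1}})^2\le C\cE_j^{U_j}(f)$. No point lies in more than two of the $U_j$, so \eqref{eq:mono} yields
\[
\sum_{j<k}\sigma_j\cE_j^{U_j}=\sum_{i\le j<k}w_i\cE_j^{U_j}\le\sum_{i\le j<k}w_i\cE_i^{U_j}\le2\cF_k .
\]
By Cauchy--Schwarz, $(f_{A_0}-f_{A_k})^2\le CH_k\cF_k(f)$. The terms $(f(x)-f_{A_0})^2$ and $(f_{A_k}-f_S)^2$ are at most $C\cE_0(f)\le C\cF_k(f)$, again by \eqref{eq:mono}. As $H_k\ge1$, the claim follows.
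\end{proof}

From now on we put $C_1=2C_0+1$ and choose the weights recursively by
\begin{equation}\label{eq:weights}
w_k=p_k\Big(\frac1{\sigma_{k-1}}+\frac{C_1H_{k-1}}{D_k}\Big)^{-1}.
\end{equation}
They do not depend on $n$. Let $R_k(\nu)$ be the least energy of a flow with divergence $\nu$ that uses only the lattice edges in $\Lambda$ and the bundles of levels at most $k$ in $\Lambda$.

\begin{lemma}\label{lem:induction}
For all $k<n$ and all deterministic charges $\nu$ we have $\E[R_k(\nu)]\le\cF_k^*(\nu)$.
\end{lemma}

\begin{proof}
For $k=0$ there is equality, by the duality between flows and potentials. Assume the claim for $k-1$. We may suppose $p_k>0$. Let $f$ attain the first maximum in the definition of $\cF_k^*(\nu)$. For a domino $b=(Q,Q')$ of level $k$ put $a_b=w_k\nabla_bf$ and $\bar\nu_b=\mu_Q-\mu_{Q'}$. The optimality of $f$ says that the charge $\nu'=\nu-\sum_ba_b\bar\nu_b$ satisfies $\langle\nu',\cdot\rangle=\cF_{k-1}(f,\cdot)$. Therefore
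\begin{equation}\label{eq:split}
\cF_k^*(\nu)=\cF_k(f)=\cF_{k-1}^*(\nu')+\frac1{w_k}\sum_ba_b^2 .
\end{equation}
Send the current $a_b/(p_kD_k)$ through each edge of the bundle of $b$, if it is present. This flow has expected energy $\sum_ba_b^2/(p_kD_k)$ and divergence $\sum_ba_b\nu_b$, where
\[
\nu_b=\frac{\one\{b\text{ carries a bundle}\}}{p_kD_k}\sum_{i=1}^{D_k}(\one_{X_i}-\one_{Y_i}),\qquad \E[\nu_b]=\bar\nu_b .
\]
The remaining charge $\nu'-\sum_ba_b(\nu_b-\bar\nu_b)$ is independent of the levels below $k$, and we route it optimally through those. The induction hypothesis and the independence of the $\nu_b$ give
\[
\E[R_k(\nu)]\le\cF_{k-1}^*(\nu')+\sum_ba_b^2\Big(\E\big[\cF_{k-1}^*(\nu_b)\big]+\frac1{p_kD_k}\Big),
\]
where we bounded variances by second moments. The charges $\one_{X_i}-\mu_Q$ are centered. The expected $\cF_{k-1}^*$-inner product of two of them is zero for sampling with replacement and non-positive for sampling without. The same holds for the $Y_i$. So Lemma \ref{lem:dual} gives
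\[
\E\big[\cF_{k-1}^*(\nu_b)\big]\le\frac1{p_k}\Big(\frac1{\sigma_{k-1}}+\frac{2C_0H_{k-1}}{D_k}\Big).
\]
Together with \eqref{eq:weights} and \eqref{eq:split} this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bundle}]
Put $\tau_k=\sigma_kH_k\ge1$. By \eqref{eq:weights},
\[
\tau_k\ge\tau_{k-1}+w_kH_{k-1}\ge\tau_{k-1}+c\min(p_k\tau_{k-1},\,p_kD_k).
\]
Choose $k_0$ such that $p_kD_k\ge k^\eps$ and $cp_k(k-1)^{1+\eps}\ge(1+\eps)k^\eps$ for $k>k_0$. With $\eta=\min(c/(1+\eps),k_0^{-1-\eps})$, induction gives $\tau_k\ge\eta k^{1+\eps}$ for all $k\ge k_0$. Since
\[
\frac{H_k}{H_{k-1}}=1+\frac1{\sigma_kH_{k-1}}\le1+\frac1{\tau_{k-1}},
\]
the sequence $(H_k)$ is bounded. By the two lemmas, $\E[R_{n-1}(\one_0-\mu_\Lambda)]\le C_0\sup_kH_k$ for every $n$. Fatou's lemma shows that $R:=\liminf_nR_{n-1}(\one_0-\mu_\Lambda)$ is almost surely finite.

Let $f$ be a finitely supported function on $\Z^2$, with Dirichlet energy $\cE_\Gamma(f)$ in $\Gamma$. Then $(f(0)-f_\Lambda)^2\le R_{n-1}(\one_0-\mu_\Lambda)\,\cE_\Gamma(f)$, and $f_\Lambda\to0$ as $n\to\infty$. Thus $f(0)^2\le R\,\cE_\Gamma(f)$, and $\Gamma$ is transient by Dirichlet's principle.
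\end{proof}

\section{Random walks on supercritical clusters}\label{sec:super}

In this section $d\ge2$ and $\beta>\beta_c$ are fixed. We write $\cG_\lambda$ for the graph with connection function $\varphi$ on a Poisson process of intensity $\lambda$, and $\cG_\lambda[U]$ for the subgraph induced by the vertices located in $U$. These graphs are coupled increasingly in $\lambda$, with $\cG_1=\cG^\beta$. Up to a dilation, $\cG_\lambda$ has the law of $\cG^{\lambda\beta}$. So we can fix $\lambda_1<\lambda_2<\lambda_3<1$ such that $\cG_{\lambda_1}$ has an infinite component. Note that two vertices within distance $r$ are adjacent with probability at least $c(r)>0$, whatever their marks.

\begin{lemma}\label{lem:skeleton}
For every $p<1$ there are constants $L,C$, a tiling of $\R^d$ by cubes $\Delta_x=Lx+\Delta_0$, $x\in\Z^d$, and a coupling of $\cG_{\lambda_3}$ with Bernoulli bond percolation $\omega$ of parameter $p$ on $\Z^d$, with the following properties. Each endpoint $x$ of an open bond has an associated vertex $v_x$ located in $\Delta_x$. For each open bond $\{x,x'\}$, the vertices $v_x$ and $v_{x'}$ are joined by a path in $\cG_{\lambda_3}$ that has at most $C$ edges and stays within distance $C$ of $\Delta_x$.
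\end{lemma}

We call these paths the {\sl skeleton}. Each edge lies on boundedly many of them. Hence moving a flow from $\omega$ to the skeleton multiplies its energy by at most a constant. The lemma also shows that $\cG^\beta$ still percolates after all sufficiently long edges are deleted.

\begin{proof}[Proof of Theorem \ref{theo:other}(a) given Lemma \ref{lem:skeleton}]
For $d\ge3$ the infinite cluster of supercritical bond percolation on $\Z^d$ is almost surely transient \cite{GKZ}. So it carries a unit flow of finite energy to infinity. Move this flow to the skeleton.
\end{proof}

\subsection{The proof of Lemma \ref{lem:skeleton}}

We use the dynamic renormalization of Grimmett and Marstrand \cite{GM}, in a form without seeds that is close in spirit to \cite{MT}. Versions for long-range percolation and for marked random connection models can be found in \cite{Baeumler2} and \cite{FH}. Our particular difficulty is that a cluster might leave a ball only along very long edges. The first lemma shows that such a cluster also has many neighbors close to the ball.

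Write $B(y,r)$ for Euclidean balls and $B_r=B(0,r)$. For a finite set $K$ of marked points and $U\subset\R^d$ let
\[
\varphi_K(u)=1-\prod_{v\in K}\big(1-\varphi(u,v)\big),\qquad \Phi_K(U)=\int_{U\times(0,1)}\varphi_K(u)\md u .
\]

\begin{lemma}\label{lem:exit}
For every $\eps>0$ there is $m$ such that the following holds for every $M$, all sufficiently large real $n$, and all $y$ with $|y|=n$. With probability at least $1-\eps$, some component of $\cG_{\lambda_1}[B_{2n}]$ meets $B_m$ and has at least $M$ vertices in $B(y,n/20)$.
\end{lemma}

\begin{proof}
Let $U_y=B(y,n/20)\setminus B_n$. A number $q=q(d)$ of such sets $U_{y_1},\dots,U_{y_q}$, with $|y_i|=n$, covers $B_{1.01n}\setminus B_n$.

We begin with a deterministic claim. Let $A,\eta>0$, let $n$ be large, and let $K$ be located in $B_n$ with all marks at least $\eta n^{-d}$. Then
\begin{equation}\label{eq:nearfar}
\max_i\Phi_K(U_{y_i})\le A\quad\Longrightarrow\quad\Phi_K(B_n^c)\le C(A,\eta).
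\end{equation}
To see this, put $W(t)=\sum_{(x,s)\in K}(g_0(s,t)n^d)^{-\delta}$, which is non-increasing in $t$. For $|z|\ge1.01n$ we have
\[
\varphi_K(z,t)\asymp1\wedge\big(W(t)\,(n/|z|)^{d\delta}\big).
\]
The set $U_{y_1}\setminus B_{1.01n}$ has volume of order $n^d$, so $n^d\int_0^1(1\wedge W)\md t\le CA$. Hence $W(t_0)<1$ for $t_0=2CAn^{-d}$. For $t\le t_0$ and $s\ge\eta n^{-d}$ we have $s\wedge t\ge(t/t_0)(s\wedge t_0)$ and $s\vee t\ge c(A,\eta)(s\vee t_0)$. Thus $W(t)^{1/\delta}\le C(A,\eta)(t_0/t)^\gamma$ for $t\le t_0$. Integrating over $z$ gives
\[
\Phi_K(B_{1.01n}^c)\le Cn^d\int_0^1\min\big(W,W^{1/\delta}\big)\md t\le C(A,\eta)\,n^d\int_0^{t_0}(t_0/t)^\gamma\md t+CA .
\]
As $\gamma<1$, this proves \eqref{eq:nearfar}.

Let $E$ be the event that an infinite component of $\cG_{\lambda_1}$ meets $B_m$, and fix $m$ with $\p(E^c)\le(\eps/2)^q$. Let $K_n$ be the union of the components of $\cG_{\lambda_1}[B_n]$ that meet $B_m$. Given $\cG_{\lambda_1}[B_n]$, the neighbors of $K_n$ outside $B_n$ form a Poisson process of intensity $\lambda_1\varphi_{K_n}$. Therefore
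\[
\p\big(E^c\,\big|\,\cG_{\lambda_1}[B_n]\big)\ge\exp\big(-\lambda_1\Phi_{K_n}(B_n^c)\big).
\]
By martingale convergence, $\Phi_{K_n}(B_n^c)\to\infty$ in probability on $E$. A mark below $\eta n^{-d}$ occurs in $B_n$ with probability at most $C\eta$. Using \eqref{eq:nearfar} and letting $\eta\to0$, we get for every $A$ that
\[
\limsup_{n\to\infty}\p\big(\Phi_{K_n}(U_{y_i})\le A\text{ for all }i\big)\le(\eps/2)^q .
\]
The $q$ events here have equal probabilities, by rotation invariance. They are decreasing, and hence positively correlated: apply Harris' inequality first to the edges and then to the Poisson process \cite[Theorem 20.4]{LaP}. So $\limsup_n\p(\Phi_{K_n}(U_y)\le A)\le\eps/2$ for every $A$. Consequently, for every $M'$ and all large $n$, the set $K_n$ has at least $M'$ neighbors in $U_y$ with probability at least $1-\frac34\eps$. The number of components of $K_n$ is at most the number of vertices in $B_m$, which does not depend on $n$. The lemma follows from the pigeonhole principle by taking $M'$ large.
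\end{proof}

For a scale $N$ and $z\in\Z^d$ put $T_z=B(Nz,N/10)$.

\begin{lemma}\label{lem:step}
For all $\eps>0$ and $J\ge1$ there is $M$ such that the following holds for all large $N$. Let $z,z'$ be neighbors in $\Z^d$, and let $K$ be a finite set of marked points, at least $M$ of them in $T_z$. Add $K$ to $\cG_{\lambda_1}[B(Nz,3N)]$, with independent edges. Then with probability at least $1-\eps$, at least $JM$ Poisson vertices in $T_{z'}$ are connected to $K$.
\end{lemma}

\begin{proof}
Take $m$ from Lemma \ref{lem:exit} for $\eps/4$, and take $M$ with $(1-c(m))^{M/2}\le\eps/2$. Pick $M$ points of $K$ in $T_z$. Call such a point, located at $x$, {\sl useful} if some component of $\cG_{\lambda_1}[B(Nz,3N)]$ meets $B(x,m)$ and has at least $JM$ vertices in $T_{z'}$. Apply Lemma \ref{lem:exit} around $x$ with $n=|x-Nz'|\in[0.9N,1.1N]$. It shows that each point is useful with probability at least $1-\eps/4$. So with probability at least $1-\eps/2$, at least half of them are useful. Each useful point is adjacent to its component with probability at least $c(m)$, independently of the others.
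\end{proof}

\begin{lemma}\label{lem:spread}
For every $\eps>0$ there is $N$ such that the following holds for all $n$, with $\Lambda=[-3N,(n+3)N]^d$. With probability at least $1-\eps$, some component of $\cG_{\lambda_2}[\Lambda]$ meets $T_z$ for at least $(1-\eps)n^d$ of the sites $z\in\{1,\dots,n\}^d$.
\end{lemma}

\begin{proof}
Consider bond percolation of parameter $p$ on $\{1,\dots,n\}^d$. As $p\to1$, the probability that two given sites are connected tends to $1$, uniformly in $n$ and in the sites. This is the Peierls argument, applied in two-dimensional slices. By Markov's inequality we can fix $p<1$ such that the cluster of any given site $z_0$ has at least $(1-\eps)n^d$ sites with probability at least $1-\eps/2$.

Let $\xi$ be a Poisson process of intensity $\lambda_1$ over $\Lambda$. Take further independent processes of intensity $\lambda_1/J$: one process $\zeta_0$ over $T_{z_0}$, and one process $\zeta_{z,z'}$ over $B(Nz,3N)$ for each ordered pair of neighboring sites. For $J=J(d,\lambda_1,\lambda_2)$ large, all of them together fit into a process of intensity $\lambda_2$. Take $M$ and $N$ from Lemma \ref{lem:step} with error $(1-p)^J$. Increase $N$ so that $\zeta_0$ contains a clique of $M$ vertices with probability at least $1-\eps/2$.

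We grow a connected set $K$. At the start it consists of such a clique and all points of $\xi$ connected to it through $\xi$, and only $z_0$ is {\sl reached}. In each step we choose a pair of neighbors $(z,z')$, not tried before, with $z$ reached and $z'$ not reached. Let $Z$ be the set of points of $\zeta_{z,z'}$ adjacent to $K$. We add to $K$ the set $Z$ and all points of $\xi\setminus K$ connected to $Z$ through $\xi\setminus K$. If at least $M$ of the added points lie in $T_{z'}$, the step succeeds and $z'$ is reached.

We reveal the neighbors of one vertex at a time. By Poisson thinning, the following then holds before each step, given the past: $\xi\setminus K$ is a Poisson process of intensity $\lambda_1(1-\varphi_K)$ whose internal edges are unrevealed, and $Z$ is an independent Poisson process of intensity $\lambda_1\varphi_K/J$ over $B(Nz,3N)$.

To bound the probability of failure, take $J$ independent copies $Z_1,\dots,Z_J$ of $Z$, with independent edges. Inside $B(Nz,3N)$ they form, together with $\xi\setminus K$, a copy of $\cG_{\lambda_1}$ in which $\bigcup_iZ_i$ is the set of neighbors of $K$. Every Poisson vertex connected to $K$ lies in some $Z_i$ or is connected to some $Z_i$ through $\xi\setminus K$. By Lemma \ref{lem:step}, the probability that all $J$ copies fail is at most $(1-p)^J$. Given the graph on $\xi\setminus K$, the copies fail independently and with the same probability. Jensen's inequality now shows that one step fails with conditional probability at most $1-p$.

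Hence the final set of reached sites dominates the cluster of $z_0$ in bond percolation of parameter $p$, and $K$ meets $T_z$ for each reached $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:skeleton}]
Let $\eps\le4^{-d}$ and apply Lemma \ref{lem:spread} with $n=2\ell$ to each block of sites $\ell x+\{1,\dots,2\ell\}^d$, $x\in\Z^d$. If the component of that lemma exists, choose one and call it $K_x$. As $\eps<2^{-d}$, it contains a vertex $v_x$ in $\Delta_x:=N\ell x+N[\frac12,\ell+\frac12)^d$.

Neighboring blocks share half of their sites, so at least $\ell^d$ balls $T_z$ meet both $K_x$ and $K_{x'}$. Each such ball contains, independently and with probability at least $c(N)>0$, a vertex of $\cG_{\lambda_3}\setminus\cG_{\lambda_2}$ adjacent to both sets. Call the bond $\{x,x'\}$ {\sl good} if $K_x$ and $K_{x'}$ exist, have at most $C'$ vertices each, and are joined in this way. Choosing first $\ell$ and then $C'$ large, a bond is good with probability at least $1-3\eps$. The range of dependence of the good bonds is bounded in terms of $d$ alone. By \cite{LSS}, they dominate Bernoulli percolation of parameter $p$ once $\eps$ is small.
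\end{proof}

\subsection{The proof of Theorem \ref{theo:main}: transience}

Let $d=2$ and assume that neither (R1) nor (R2) holds. We will place a bundle network in $\cG^\beta$. Its lattice edges come from the skeleton and its bundles come from the vertices outside $\cG_{\lambda_3}$. Some care is needed because the skeleton has holes.

Apply Lemma \ref{lem:skeleton} with $p$ so large that the infinite cluster $\cC$ of $\omega$ has density at least $\frac34$ and finite clusters have exponentially decaying radii. We also use the estimate of Antal and Pisztora \cite{AP}: for $r\ge C|x-y|$, the probability that $x,y\in\cC$ are at graph distance more than $r$ in $\cC$ is at most $Ce^{-cr}$. For $z=(z_1,z_2)\in\Z^2$ put $\hat z=(2z_1,z_2)$.

\begin{lemma}\label{lem:match}
There is an injection $\pi:\Z^2\to\cC$, determined by $\omega$, such that $\p(|\pi(z)-\hat z|>r)\le C_mr^{-m}$ for all $z$, all $r\ge1$, and all $m$.
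\end{lemma}

\begin{proof}
We use the usual bracket matching. The {\sl balance} of a horizontal segment is its number of sites in $\cC$ minus its number of sites with even first coordinate. Let $\pi(z)$ be the first site $y$, at or to the right of $\hat z$, such that $[\hat z,y]$ has non-negative balance. Then this balance is zero and $y\in\cC$. If $\pi(z')=\pi(z)$ with $\hat z'$ to the right of $\hat z$, then $[\hat z,\hat z')$ has balance zero, which contradicts minimality. So $\pi$ is injective.

If $|\pi(z)-\hat z|>r$, then at most half of the first $\lfloor r\rfloor+1$ sites lie in $\cC$. Outside an event of probability $Cre^{-c\sqrt r}$, each of these sites lies in $\cC$ exactly if it is connected to distance $\sqrt r$. The latter events have probability at least $\frac34$ and split into $O(\sqrt r)$ independent families of size of order $\sqrt r$. Hoeffding's inequality gives the claim.
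\end{proof}

Call $u_z=v_{\pi(z)}$ the {\sl port} with {\sl label} $z$. From now on we condition on $(\cG_{\lambda_3},\omega)$. Each vertex of $\cG_1\setminus\cG_{\lambda_3}$ in $\Delta_{\pi(z)}$ is adjacent to $u_z$ with probability at least $c$. Thin these edges so that the probability is exactly $c$, and call the vertices that keep their edge the {\sl terminals} with label $z$. The pairs (label, mark) of the terminals form a Poisson process on $\Z^2\times(0,1)$ of constant intensity.

A domino $(Q,Q')$ of level $k$ is {\sl intact} if $|\pi(z)-\hat z|\le2^k$ for all $z\in Q\cup Q'$. In this case, consider a terminal of mark at most $s$ and a terminal or port of mark at most $t$, both labeled in $Q\cup Q'$. They are within distance $C2^k$. So they are adjacent with probability at least
\begin{equation}\label{eq:link}
c\,\min\big(1,(g_0(s,t)4^k)^{-\delta}\big),
\end{equation}
independently for different pairs.

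\begin{lemma}\label{lem:extract}
There are $\vartheta>\frac12$, $c>0$, and $k_0$ such that a bundle network $\Gamma$ with $p_k=ck^{-1/2}\one\{k\ge k_0\}$ and $D_k=\lceil k^\vartheta\rceil$ can be coupled with $\cG^\beta$ as follows. The network $\Gamma$ is independent of $\omega$. Each edge $\{X,Y\}$ in the bundle of an intact domino is represented by a path in $\cG^\beta$ from $u_X$ to $u_Y$ with at most four edges. These paths are edge-disjoint.
\end{lemma}

\begin{proof}[Proof of the transience in Theorem \ref{theo:main} given Lemma \ref{lem:extract}]
By Theorem \ref{theo:bundle}, the unit current $\theta$ from $0$ to infinity in $\Gamma$ has finite energy. It is independent of $\omega$. For an edge $e$ in the bundle of an intact domino, send $\theta(e)$ along the representing path. This costs finite energy in total.

Call all other edges of $\Gamma$ {\sl rerouted}. They include the lattice edges, to which we give level $0$. For a rerouted edge $e=\{X,Y\}$, send $\theta(e)$ along a shortest path $P_e$ in $\cC$ from $\pi(X)$ to $\pi(Y)$. Let $e$ have level $k$, and let $h$ be a bond of $\Z^2$ at distance $r$ from $\hat X$. We claim that for every $m$,
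\[
q(e,h):=\p(e\text{ is rerouted and }h\in P_e\mid\Gamma)\le C_m(2^k+r)^{-m}.
\]
For $r\le C4^k$ this is trivial if $k=0$, and otherwise follows from Lemma \ref{lem:match} and a union bound over the domino. For $r>C4^k$, the event forces one of two things. Either $\pi$ displaces $\hat X$ or $\hat Y$ by more than $\sqrt r$, or two sites of $\cC$ within distance $2\sqrt r$ of $\hat X$ have graph distance at least $r/2$. Both probabilities decay faster than any power of $r$.

Each site is an endpoint of at most $4D_k$ edges of level $k\ge1$. Hence $\sum_eq(e,h)^{1/2}$ and $\sum_hq(e,h)^{1/2}$ are uniformly bounded. The inequalities of Minkowski and Cauchy--Schwarz give
\[
\E\Big[\sum_h\Big(\sum_{e\text{ rerouted}:\,h\in P_e}|\theta(e)|\Big)^2\,\Big|\,\Gamma\Big]\le\sum_h\Big(\sum_e|\theta(e)|\,q(e,h)^{1/2}\Big)^2\le C\sum_e\theta(e)^2<\infty .
\]
So the rerouted currents are almost surely absolutely summable on each bond and have finite energy. Move them to the skeleton. Together with the first part, they form a unit flow of finite energy from $u_0$ to infinity in $\cG^\beta$.
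\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extract}]
We construct the bundles of the intact dominoes and sample the others with extra randomness. The conditional law of $\Gamma$ will not depend on $(\cG_{\lambda_3},\omega)$, which gives the independence. Bundles can be discarded at random, so it suffices to obtain each with probability at least $p_k$. Throughout, $k$ is large.

Since (R1) and (R2) fail, one of the following holds:
\begin{itemize}
\item[(i)] $\gamma>\frac12$, and $\kappa_1=0$ or $\kappa_2=0$;
\item[(ii)] $\kappa_*>0$, or $\kappa_0=\kappa_1=0$, or $\kappa_0=\kappa_2=0$.
\end{itemize}
Indeed, if $\kappa_*\le0$, the failure of (R1) means that $\kappa_1=0$ or $\kappa_2=0$. For $\delta=2$ this is (ii). For $\delta>2$, either $\gamma=1-\frac1\delta>\frac12$, or $\kappa_2=0$ and the failure of (R2) gives $\gamma>\frac12$.

\medskip\noindent
{\sl Case (i): one vertex carries the bundle.} Let $\vartheta'=\frac{\gamma}{2(1-\gamma)}>\frac12$ and fix $\vartheta\in(\frac12,\vartheta')$. Put
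\[
s_k=k^{-1/2}4^{-k},\qquad t_k=k^{\vartheta'}4^{-k}.
\]
Give each terminal independently one of six colors. There is one color for each of the two directions of a domino and each of three roles: hub, leaf in $Q$, leaf in $Q'$. The hub candidates of a domino $(Q,Q')$ of level $k$ are the terminals of the appropriate color with label in $Q$ and mark in $(s_k/2,s_k]$. Its leaves are those of the appropriate colors with label in $Q$, respectively $Q'$, and mark in $(t_k/2,t_k]$. Different dominoes use disjoint, hence independent, parts of the Poisson process. With probability at least $ck^{-1/2}$ there is a candidate, and we pick one as the hub.

If $\kappa_1=0$, then $(s_k^\gamma4^k)^{-\delta}=k^{\vartheta'}4^{-k}$. By \eqref{eq:link}, after thinning, the hub is adjacent to each port labeled in $Q\cup Q'$ independently with probability exactly $ck^{\vartheta'}4^{-k}$. With probability tending to one it has at least $D_k$ such neighbors in each square. Choosing $D_k$ of them at random in each square gives uniform samples without replacement, and paths $u_{X_i}$, hub, $u_{Y_i}$.

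If $\kappa_2=0$, then $g_0(s_k,t_k)4^k=1$. After thinning, the hub is adjacent to each leaf with probability exactly $c$. In each square the number of adjacent leaves is Poisson with mean of order $k^{\vartheta'}$, and their labels are independent and uniform. With probability tending to one we get $D_k$ paths $u_{X_i}$, leaf, hub, leaf, $u_{Y_i}$.

\medskip\noindent
{\sl Case (ii): many ranges of marks contribute one edge each.} Now $\kappa\ge0$ on an open subset of the triangle $0\le b\le a\le1$, or on its side $b=0$, or on its side $b=a$. So there is $\eps>0$ such that for each large $k$ we can choose a set $S_k$ of at least $\eps k$ integer pairs $(i,j)$ with
\[
\eps k\le i\le(1-\eps)k,\qquad j=0\ \text{ or }\ \eps k\le j\le i,\qquad \kappa(i/k,j/k)\ge0 .
\]
The same marks are now needed at many levels $k$. We keep the levels independent by sorting the terminals into slots.

For $j\ge1$ let $m_j=4^{\lfloor\eps j\rfloor}$, and call the squares of level $j+\lfloor\eps j\rfloor$ the {\sl $j$-cells}. Give each $j$-cell $2m_j$ slots, called $j$-slots. Distribute among them, uniformly at random, the terminals with label in the cell and mark in $(4^{-j-1},4^{-j}]$. In each non-empty slot pick a random occupant. The slots are then occupied independently with a constant positive probability, and the labels of the occupants are independent and uniform in their cells. A $0$-slot is a single site, always occupied by its port.

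A {\sl trial} consists of an intact domino $(Q,Q')$ of level $k$ and a pair $(i,j)\in S_k$. Note that $Q$ and $Q'$ are unions of the relevant cells. For each trial, each $i$-slot in $Q$, and each $j$-slot in $Q'$, toss a coin with success probability $c_14^{i+j-2k}$. The coins are independent of each other and of the terminals. As $\kappa(i/k,j/k)\ge0$, the bound \eqref{eq:link} for the two occupants is at least $c4^{i+j-2k}$. A given pair of slots has at most one coin for each $k$, and their success probabilities decrease geometrically. For $c_1$ small we can therefore couple so that two occupants are adjacent whenever one of their coins succeeds.

Now go through the trials in a fixed order, looking only at the coins. Each $i$-cell in $Q$ offers its first $m_i$ unused slots. Each $j$-cell in $Q'$ offers its first $m_j$ unused slots, except that for $j=0$ all slots are always offered. A $j$-cell with $j\ge1$ takes part in $O(j^3)$ trials, which is less than $m_j$ if $k_0$ is large. So it never runs out of slots. There are $4^{k-i}4^{k-j}$ offered pairs. If some of them have a successful coin, select one of these uniformly and declare its two slots used.

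Given the earlier trials, a pair is selected with a probability that depends only on $(k,i,j)$ and is at least $1-e^{-c_1}$, and its two cells are independent and uniform. No slot, other than a $0$-slot, is selected twice. Finally reveal the occupants. It follows that the trials are independent, and that each yields with probability at least $c$ two adjacent occupants, with independent uniform labels $X\in Q$ and $Y\in Q'$. They give a path from $u_X$ to $u_Y$ with at most three edges. Different trials use different terminals, so these paths are edge-disjoint. Take $\vartheta=\frac34$. With probability tending to one, at least $D_k$ of the trials of a domino yield a path, and we keep the first $D_k$.
\end{proof}

\section{Recurrence in dimensions one and two}\label{sec:rec}

Suppose that a locally finite graph carries a function $f$ of finite Dirichlet energy that tends to infinity. Then all its components are recurrent, as one sees by applying Dirichlet's principle to the functions $(1-f/A)_+$ with $A\to\infty$. As in \cite{Baeumler}, we bound the energy through its expectation. However, our $f$ is random: it is constant on a large ball around each vertex of small mark. This removes most edges of such vertices from the energy. The remaining edges are counted by
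\[
\Psi(N,\eta)=N^2\int_{\eta/N}^1\int_{\eta/N}^1 1\wedge\big(g_0(s,t)N\big)^{-\delta}\md s\md t,\qquad N\ge2,\quad 0<\eta\le\tfrac12 .
\]

\begin{lemma}\label{lem:count}\leavevmode
\begin{itemize}
\item[(a)] If $\kappa_*\le0$ and some $\kappa_i$ is negative, then $\Psi\le C\eta^{2-\delta}\log(N/\eta)$. If $\kappa_*<0$, then $\Psi\le C\eta^{2-\delta}N^{-c}$.
\item[(b)] If (R1) holds with $\delta=2$, then $\Psi\le C$.
\item[(c)] If (R2) holds, then $\Psi\le C\log(1/\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Drop the minimum with $1$, put $N'=N/\eta$, and substitute $s=N'^{-a}$, $t=N'^{-b}$. This gives
\[
\Psi\le2\eta^{2-\delta}(\log N')^2\iint_{0\le b\le a\le1}N'^{\,\kappa(a,b)}\md a\md b .
\]
The function $\kappa$ is affine and non-positive on the triangle. So the integral is $O(1/\log N')$ if $\kappa$ is negative at one corner, and it is always at most $N'^{\,\kappa_*}$.

(b) We have $\Psi\le\iint g_0^{-2}\le C\int_0^1t^{1-2\alpha-2\gamma}\md t<\infty$.

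(c) On $\{s\le t\}$ substitute $v=s/t$ and $u=Ng_0(s,t)=Ntv^\gamma$. Then
\[
\Psi\le2\int_0^\infty u\,(1\wedge u^{-\delta})\int_0^1v^{-2\gamma}\,\one\{uv^{1-\gamma}\ge\eta\}\md v\md u .
\]
As $\gamma\le\frac12$, the inner integral is at most $\int_0^1v^{-1}\one\{u\sqrt v\ge\eta\}\md v=2\log_+(u/\eta)$. The claim follows since $\delta>2$.
\end{proof}

We say that an edge has {\sl scale} $k$ if $k\ge1$ is the least integer such that its length is at most $2^k$.

\subsection{The proof of Theorem \ref{theo:main}: recurrence}

Let $d=2$. Around each vertex with mark in $(4^{-j-1},4^{-j}]$, $j\ge1$, draw a closed ball of radius $2^jj^{-4}$, and call it a {\sl $j$-ball}. We will measure distances with free travel inside these balls. This is the continuum first-passage percolation studied in \cite{GoM,GoT}. As in those papers, a greedy path bound shows that distances remain linear.

\begin{lemma}\label{lem:metric}
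Almost surely there are $j_0$ and a $1$-Lipschitz function $T:\R^2\to[0,\infty)$ that is constant on each $j$-ball with $j\ge j_0$ and satisfies $T(x)\ge|x|/2$ for all $x$.
\end{lemma}

\begin{proof}
Tile the plane with squares of side $2^j$. Each tile contains a Poisson number of centers of $j$-balls, with mean $\frac34$. There are at most $C^m$ connected sets of $m$ tiles that contain the tile of the origin. By Chernoff's bound and a union bound, for $C'$ large, the probability that one of these sets, for some $m$, contains more than $C'm+j$ centers is at most $e^{-j}$. Moreover, a center lies within distance $2^{j+1}/j$ of the origin with probability $O(j^{-2})$. Almost surely neither event occurs for large $j$.

For such $j$, consider a polygonal path of length $\ell$ starting at the origin. It can meet a $j$-ball only if $\ell\ge2^j/j$. In this case it meets at most $C(1+\ell2^{-j})+j\le C\ell2^{-j}j^2$ of them, and their diameters sum to at most $C\ell j^{-2}$. So we can choose $j_0$ such that, for every such path, the balls with $j\ge j_0$ that it meets have total diameter at most $\ell/2$. Define
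\[
T(x)=\inf\Big\{\operatorname{dist}(0,A_1)+\sum_{i=1}^{m-1}\operatorname{dist}(A_i,A_{i+1})+\operatorname{dist}(A_m,x)\Big\},
\]
where $A_1,\dots,A_m$ are balls with $j\ge j_0$ and the empty sequence has cost $|x|$. This function is $1$-Lipschitz and constant on each of these balls. We may take the $A_i$ distinct. A sequence of cost $t$ then gives a polygonal path from $0$ to $x$ whose length satisfies $\ell\le t+\sum_i\operatorname{diam}A_i\le t+\ell/2$. Hence $t\ge|x|/2$.
\end{proof}

\begin{proof}[Proof of the recurrence in Theorem \ref{theo:main}]
Let $F(u)=\log\log\log\log(u+100)$, which is increasing, concave, and unbounded on $[0,\infty)$. Put $f=F\circ T$, so that $f(x)\to\infty$ as $|x|\to\infty$. For an edge of scale $k$ with endpoints at $x$ and $x'$, where $|x|\le|x'|$, concavity gives
\[
|f(x)-f(x')|\le G_k(x):=F(|x|/2+2^k)-F(|x|/2).
\]
With $r=2^k$ we have $(F(u+r)-F(u))^2\le r\int_u^{u+r}F'(v)^2\md v$, and therefore
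\begin{equation}\label{eq:Ik}
I_k:=\int_{\R^2}G_k(x)^2\md x\le Cr\int_0^rv^2F'(v)^2\md v+Cr^2\int_r^\infty vF'(v)^2\md v\le\frac{C\,4^k}{k\,(\log k)^2(\log\log k)^2}
\end{equation}
for $k\ge3$. The last step uses $vF'(v)\sim(\log v\cdot\log\log v\cdot\log\log\log v)^{-1}$. In particular all $I_k$ are finite. So the edges of any fixed scale almost surely carry finite energy.

Suppose that an edge of scale $k$ has an endpoint with mark at most $4^{-k}k^{-10}$. This endpoint is the center of a $j$-ball with $2^j\ge2^{k-1}k^5$. For large $k$ we have $j\ge j_0$ and $2^jj^{-4}\ge2^k$. Then the ball contains the edge, and the edge carries no energy.

It remains to sum $G_k(x)^2$ over the edges of scale $k\ge3$ whose two marks exceed $4^{-k}k^{-10}$. Under (R1) or (R2), Lemma \ref{lem:count} gives $\Psi(4^k,k^{-10})\le C\log k$. By the Mecke formula and \eqref{eq:Ik}, the expectation of the sum is at most
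\[
C\sum_{k\ge3}4^{-k}I_k\,\Psi(4^k,k^{-10})\le C\sum_{k\ge3}\frac1{k\log k\,(\log\log k)^2}<\infty .
\]
So $f$ has finite energy almost surely.
\end{proof}

\subsection{The proof of Theorem \ref{theo:other} for $d=1$}

\begin{proof}[Proof of Theorem \ref{theo:other}(b)]
The three $\kappa_i$ vanish together only at the excluded point, so Lemma \ref{lem:count}(a) applies. Call $y\ge100$ {\sl free} if no vertex $(x,s)$ satisfies
\[
\big||x|-y\big|\le s^{-1}\big(1+|\log(sy)|\big)^{-2}.
\]
The expected number of such vertices is at most $8$, so $y$ is free with probability at least $e^{-8}$. Let $h(y)=(\log y\cdot\log\log y)^{-1}$ and
\[
f(x)=\int_{100}^{|x|\vee100}\one\{y\text{ is free}\}\,h(y)\,\frac{\md y}y .
\]
The ratio of $f(r)$ to $\int_{100}^rh(y)\md y/y$ lies in $[0,1]$ and has mean at least $e^{-8}$. The latter integral diverges as $r\to\infty$. As $f$ is monotone in $|x|$, it tends to infinity with positive probability.

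Consider an edge of scale $k$ with endpoints at $x,x'$, where $|x|\le|x'|$. Put $N=2^k$, $\ell=\ell(y)=1+|\log(y/N)|$, and $w(y)=\ell^2\min(1,N/y)$. Since $|x'|-|x|\le N$, we have $\int_{|x|}^{|x'|}w(y)^{-1}\md y/y\le2$. By Cauchy--Schwarz,
\[
(f(x)-f(x'))^2\le2\int_{100}^\infty\one\{|x|\le y\le|x'|,\ y\text{ is free}\}\,w(y)h(y)^2\,\frac{\md y}y .
\]
If the indicator equals one, the mark $s$ of either endpoint satisfies $(sN)^{-1}<(\ell+|\log(sN)|)^2$, and hence $s\ge c\ell^{-2}/N$. The pairs $(x,x')$ with $|x|\le y\le|x'|$ and $|x-x'|\le N$ have measure at most $4N\min(y,N)$. So for fixed $y$, the expected number of edges of scale $k$ that contribute is at most
\[
C\min(1,y/N)\,\Psi(N,c\ell^{-2})\le C\min(1,y/N)\,\ell^{C}\log y ,
\]
where we used $\log N\le\ell+\log y$. Thus the expected energy of $f$ is at most
\[
C\int_{100}^\infty h(y)^2\log y\,\sum_{k\ge1}e^{-\ell}\ell^{C}\,\frac{\md y}y\le C\int_{100}^\infty\frac{\md y}{y\log y\,(\log\log y)^2}<\infty .
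\]
Hence all components are recurrent with positive probability. This event is translation invariant, so by ergodicity it has probability one.
\end{proof}

\end{document}
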